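\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Regularity of extremal functions: a short proof]{A short proof of the regularity theorems for the Siciak-Zaharjuta extremal function on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of N.\,C. Nguyen's theorems, which describe in local terms the continuity and the H\"older continuity of the extremal function of a compact set in a compact K\"ahler manifold. In place of Demailly's regularization theorem and estimates by capacity, we use gluing of plurisubharmonic functions and Kiselman's minimum principle in a ball. The proof also shows that the uniform density in capacity, a hypothesis of the H\"older theorem, holds automatically, and it gives a better exponent for weighted extremal functions.
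\end{abstract}

\keywords{Extremal function, K\"ahler manifold, local $L$-regularity, H\"older continuity, minimum principle}

\maketitle

\section{Introduction}

{\em Background.}
The extremal function of a compact set $E\subset\bC^n$ is
$$
	L_E=\sup\{u\in\cL : u\le 0 \text{ on } E\},
$$
where $\cL$ consists of the plurisubharmonic (psh) functions on $\bC^n$ with $u\le\log^+|z|+O(1)$. Its regularity at a point is not determined by the nearby part of $E$. For example, if $E\subset\bC$ is the unit circle together with the origin, then $L_E=\log^+|z|$ is continuous at the isolated point $0$. For this reason Siciak's criterion \cite{Si81} for the continuity of weighted extremal functions involves the intersections of $E$ with small balls.

Let now $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$. For a compact set $K\subset X$ and a continuous real function $\phi$ on $X$, put
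$$
	V_{K,\phi}=\sup\{u\in PSH(X,\om) : u\le\phi \text{ on } K\},\qquad V_K=V_{K,0}.
$$
The basic theory is due to Guedj and Zeriahi \cite{GZ05,GZ17}. Dinh, Ma and Nguy\^en \cite{DMN} showed that H\"older continuity of these functions gives a rate in the equidistribution of Fekete points. In contrast with the example above, continuity of $V_K$ is a local property. Sadullaev \cite{Sa16} found this on $\bP^n$, and N.\,C. Nguyen \cite{Ng24} proved it on every compact K\"ahler manifold, together with a H\"older version. Ahn \cite{Ah26a,Ah26b} has since carried Nguyen's method over to Hermitian manifolds.

\medskip
{\em Results.}
We reprove the two main theorems of \cite{Ng24}, the second in a stronger form. To speak of coordinate balls, fix for each $a\in X$ a holomorphic chart $z=z_a$ onto $\{|z|<3\}\subset\bC^n$, with $z(a)=0$, such that
\begin{equation}\label{eq:charts}
	A^{-1}\om\le dd^c|z|^2\le A\om
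\end{equation}
for a constant $A\ge1$ independent of $a$. Translations and dilations of a finite atlas give such a family, and any such family may be used. We write $B(a,r)=\{|z|\le r\}$ and identify its subsets with their images in $\bC^n$.

If $a\in E$, then $V_E\ge0$ and $V_E(a)=0$. Thus $V_E$ is {\em $\mu$-H\"older continuous at $a$} when $V_E\le C|z|^\mu$ near $a$. All H\"older exponents lie in $(0,1]$. Following \cite{Si81} and \cite{Ng24}, we say that $K$
\begin{itemize}
\item[($1^o$)] is {\em locally $L$-regular} if $L_{K\cap B(a,r)}$ is continuous at $a$ for all $a\in K$ and $0<r\le1$;
\item[($2^o$)] has the {\em local $\mu$-H\"older continuity property} (local $\mu$-HCP) {\em of order $q$} if, for some $C$,
$$
	L_{K\cap B(a,r)}(z)\le C|z|^\mu/r^{q},\qquad a\in K,\quad 0<r\le1,\quad |z|\le1;
$$
\item[($3^o$)] has {\em uniform density in capacity with exponent $q$} if, for some $\varkappa>0$,
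$$
	\capa(K\cap B(a,r))\ge\varkappa r^q,\qquad a\in K,\quad 0<r\le1.
$$
\end{itemize}
Here $\capa(E)$ is the supremum of $\int_E(\om+dd^cv)^n$ over $v\in PSH(X,\om)$ with $-1\le v\le0$. By monotonicity, none of these notions changes if $r$ is restricted to an interval $(0,r_0)$.

\begin{thm}\label{thm:c}
Let $K\subset X$ be compact and non-pluripolar, $a\in K$ and $0<r\le1$.
\begin{itemize}
\item[(a)] Continuity of $V_K$ at $a$ is equivalent to continuity of $V_{K\cap B(a,r)}$ at $a$.
\item[(b)] Continuity of $V_K$ implies that of $V_{K,\phi}$ for every continuous $\phi$.
\item[(c)] Continuity of $V_K$ is equivalent to local $L$-regularity of $K$.
\end{itemize}
\end{thm}

This is \cite[Theorem~1.1]{Ng24}. The H\"older counterpart reads as follows.

\begin{thm}\label{thm:h}
Let $K$, $a$ and $r$ be as in Theorem~\ref{thm:c}.
\begin{itemize}
\item[(a)] If one of $V_K$ and $V_{K\cap B(a,r)}$ is $\mu$-H\"older continuous at $a$, so is the other.
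\item[(b)] If $V_K$ is $\mu$-H\"older continuous and $\phi$ is $\al$-H\"older continuous, then $V_{K,\phi}$ is H\"older continuous with exponent $\al\mu/2$.
\item[(c)] For each $q>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $V_K$ is H\"older continuous;
\item[(ii)] $V_K$ is H\"older continuous and $K$ has uniform density in capacity with exponent $q$;
\item[(iii)] $K$ has local $\mu$-HCP of order $q$ for some $\mu$.
\end{itemize}
\end{itemize}
\end{thm}

This contains \cite[Theorem~1.2]{Ng24}. There, and in \cite{Ah26b}, item (c) is the equivalence of (ii) and (iii), with $q$ allowed to change. Item (b) is proved there under the additional hypothesis $(3^o)$, with exponent $\mu^2/(\mu+2+q)$ when $\al=\mu$.

The earlier proofs bound $\sup_XV_{K\cap B(a,r)}$ in terms of capacity, and pass between $X$ and $\bC^n$ through relative extremal functions. They spread regularity from $K$ to $X$ by smooth approximation in the continuous case. In the H\"older case they use Demailly's regularization along the exponential map, with its Hessian estimate \cite{De94}, and a mean value criterion for H\"older continuity. Two observations make these tools unnecessary.

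First, if $V_K$ is continuous at $a$, a competitor for $V_{K\cap B(a,r)}$ with supremum $M\ge1$ is at most $M/2$ on a ball whose radius $s$ does not depend on the competitor. Since it grows at most logarithmically, $M\le M/2+C\log(2/s)$, and this bounds $M$. Second, the Kiselman-Legendre transform with level $b$, formed from suprema over balls, changes only by $O(b)$ under a change of coordinates. It can therefore be formed in each chart separately, and the pieces can be glued by a maximum. The remaining ideas are known, and we indicate their sources where they occur.

As in \cite{DMN,Ng24}, call $K$ {\em $(\Cc^\al,\Cc^{\al'})$-regular} if $V_{K,\phi}$ is $\al'$-H\"older continuous whenever $\phi$ is $\al$-H\"older continuous. By Theorem~\ref{thm:h}-(b), it is enough to test the weight $\phi=0$.

\begin{cor}
Let $0<\al\le1$. A non-pluripolar compact set $K\subset X$ is $(\Cc^\al,\Cc^{\al'})$-regular for some $\al'$ if and only if $V_K$ is H\"older continuous.
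\end{cor}

\medskip
{\em Organization.}
Section~\ref{sec:c} contains the estimates near a point of $K$ (Proposition~\ref{prop:local}), the passage from $K$ to $X$ (Proposition~\ref{prop:global}) and the proof of Theorem~\ref{thm:c}. In Section~\ref{sec:h} we deduce Theorem~\ref{thm:h} from the same two propositions.

\section{Continuous extremal functions}\label{sec:c}

From now on $K\subset X$ is compact and non-pluripolar. A {\em competitor} for an extremal function is a member of the family defining it, and a star denotes upper semicontinuous regularization. The letter $C$ stands for positive constants which may change from line to line, but do not depend on the point $a$ or on the parameters $r,s,t,\de,b$.

By \eqref{eq:charts}, Euclidean and Riemannian lengths of curves in a chart are comparable. After enlarging $A$ we thus have, for $x\in B(a,1)$ and $0<t\le1$,
\begin{equation}\label{eq:balls}
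	\{\dist(\cdot,x)\le t/A\}\subset\{|z-z(x)|\le t\}\subset\{\dist(\cdot,x)\le At\}.
\end{equation}

\subsection{Basic facts}
Besides the elementary properties of psh functions and of their upper envelopes, we use the following classical results. For (F1) and (F2) see \cite{Kl91}, and for (F3) and (F4) see \cite{GZ05} or \cite[Chapter~8 and Theorem~9.17]{GZ17}. The last one is Kiselman's minimum principle \cite{Ki78}.
\begin{itemize}
\item[(F1)] {\em Gluing.} Let $\theta$ be a smooth closed real $(1,1)$-form on a complex manifold $Y$, and let $B\subset Y$ be a closed coordinate ball. Suppose that $w$ is $\theta$-psh on $Y$, $v$ is $\theta$-psh near $B$, and $v\le w$ on $\partial B$. Then the function equal to $\max\{v,w\}$ on $B$ and to $w$ elsewhere is $\theta$-psh.
\item[(F2)] If $v$ is psh on $\{|z|<R\}$, then $\max_{|z|\le t}v$ is a convex function of $\log t$ for $0<t<R$.
\item[(F3)] The integrals $\int_X(\sup_Xu-u)\,\om^n$, $u\in PSH(X,\om)$, are uniformly bounded.
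\item[(F4)] A compact set $E\subset X$ is non-pluripolar if and only if $V_E$ is bounded. In that case $V_E^*$ is $\om$-psh and $\int_E(\om+dd^cV_E^*)^n=\int_X\om^n$.
\item[(F5)] Let $U\subset\bC^n$ be an open ball. If $F(z,\zeta)$ is psh and bounded below on $U\times\{\zeta\in\bC:{\rm Re}\,\zeta<0\}$, and independent of ${\rm Im}\,\zeta$, then $\inf_\zeta F(z,\zeta)$ is psh on $U$.
\end{itemize}

We record a well-known consequence of (F2) and (F3).

\begin{lem}\label{lem:growth}
For $a\in X$ and $0<s\le1$,
\begin{align*}
	\max_{|z|\le1}u&\le\max_{|z|\le s}u+\log(1/s), && u\in\cL,\\
	\sup_Xu&\le\max_{B(a,s)}u+C\log(2/s), && u\in PSH(X,\om),
\end{align*}
where $C$ is independent of $u$.
\end{lem}

\begin{proof}
A convex function of $\log t$ which is at most $\log t+O(1)$ as $t\to\infty$ has all its slopes at most $1$. This gives the first inequality. For the second, assume $\sup_Xu=0$, and let $m(t)$ be the maximum of the psh function $u+A|z|^2$ on $B(a,t)$. Then $m(2)\le4A$. Also $m(1)\ge-C$ by (F3), since the volume of $B(a,1)$ is bounded below. By convexity,
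$$
	m(s)\ge m(1)-\frac{m(2)-m(1)}{\log2}\,\log\frac1s\ge-C\log\frac2s .
$$
It remains to note that $\max_{B(a,s)}u\ge m(s)-A$.
\end{proof}

\subsection{Estimates near a point of $K$}
For $a\in K$ put
$$
	g_a=|z|^2+(A+1)V_K\qquad\text{on } B(a,1).
$$
The next lemma is a form of the cut-off argument in the proof of \cite[Theorem~1.1-(a)]{Ng24}, which in turn builds on \cite{Sa16}.

\begin{lem}\label{lem:barrier}
Let $a\in K$, $0<r\le1$ and $\la\ge1$, and let $u$ be $\om$-psh near $B=B(a,r)$. If $u\le\la|z|^2$ on $(K\cap B)\cup\partial B$, then $u\le\la g_a$ on $B$.
\end{lem}

\begin{proof}
The function $v=(u/\la-|z|^2)/(A+1)$ is $\om$-psh near $B$ by \eqref{eq:charts}, and $v\le0$ on $(K\cap B)\cup\partial B$. Gluing it with $0$ gives a competitor for $V_K$. Hence $v\le V_K$ on $B$.
\end{proof}

In the following proposition, (a) is the first observation of the introduction. Item (b) adapts the classical comparison in \cite[Proposition~5.3.3]{Kl91}, and freezing the weight at $a$ in (c) goes back to \cite[Proposition~2.16]{Si81}.

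\begin{prop}\label{prop:local}
Let $a\in K$, $0<r\le1$ and $E=K\cap B(a,r)$.
\begin{itemize}
\item[(a)] If $0<s\le1$ and $g_a\le r^2/2$ on $B(a,s)$, then $\sup_XV_E\le C\log(2/s)$ and
$$
	\max\{V_E,L_E\}\le C\log(2/s)\,\min\{1,g_a/r^2\}\quad\text{on } B(a,1).
$$
\item[(b)] If $r\le1/2$, then $V_K\le Ar^2+C_KL_E$ on $B(a,1)$, where
$$
	C_K=(A+\sup\nolimits_XV_K)/\log2.
$$
\item[(c)] Let $\veps\ge0$ and $\la\ge\la_0:=1+\osc_X\phi+\sup_XV_K$. If $\phi\le\phi(a)+\veps+\la|z|^2$ on $B(a,1)$, then
$$
	V_{K,\phi}\le\phi(a)+\veps+\la g_a\quad\text{on } B(a,1).
$$
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $u$ be a competitor for $V_E$ or for $L_E$. In both cases $u$ is $\om$-psh in the chart. Put $M=\max\{1,\sup u\}<\infty$, the supremum being taken over $X$ in the first case and over $B(a,1)$ in the second. Lemma~\ref{lem:barrier} with $\la=M/r^2$ gives $u\le Mg_a/r^2$ on $B(a,r)$. Since $g_a\ge r^2$ on the rest of $B(a,1)$,
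$$
	u\le M\min\{1,g_a/r^2\}\quad\text{on } B(a,1).
$$
In particular $u\le M/2$ on $B(a,s)$. By Lemma~\ref{lem:growth}, either $M=1$ or
$$
	M\le M/2+C\log(2/s).
$$
So $M\le C\log(2/s)$ with $C$ independent of $u$. Now take the supremum over $u$.

(b) Let $u$ be a competitor for $V_K$. The function $v=(u+A|z|^2-Ar^2)/C_K$ is psh in the chart, and $v\le\log2\le\log(|z|/r)$ on $\{|z|=1\}$. Both $v$ and $\log(|z|/r)$ are nonpositive on $E$, so gluing them gives a competitor for $L_E$. Hence $v\le L_E$ on $B(a,1)$, and so $u\le Ar^2+C_KL_E$ there.

(c) A competitor $u$ for $V_{K,\phi}$ satisfies $u\le\sup_X\phi+V_K$. Hence the inequality $u-\phi(a)-\veps\le\la|z|^2$ holds on $\partial B(a,1)$. It holds on $K\cap B(a,1)$ by hypothesis. Apply Lemma~\ref{lem:barrier} on $B(a,1)$.
\end{proof}

\subsection{Gluing Kiselman-Legendre transforms}
In $\bC^n$ one spreads a modulus of continuity from a compact set to the whole space by translating the extremal function. This argument is due to B\l ocki, see \cite[Proposition~3.5]{Si97}. On $X$ the following lemma takes the place of translations. The transform in it is Kiselman's \cite{Ki78,Ki94}. The patching by cut-off functions is Richberg's method, as used in \cite{De92} and \cite{BK07}. The latter paper also compares suprema over balls in different charts. Write
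$$
	S_tu(x)=\sup\{u(y):\dist(x,y)\le t\}.
$$

\begin{lem}\label{lem:kis}
Let $u\in PSH(X,\om)$ be bounded, $0<\de\le1$ and $b\ge\de$. Put
$$
	T=\inf_{0<t<\de}\big[S_tu+b\log(\de/t)\big].
$$
Then there is $w\in PSH(X,(1+C_0b)\om)$ with $T\le w\le T+C_0b$, where $C_0$ depends only on $(X,\om)$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many balls $B(a_j,1/2)$, and let $U_j$ be the interior of $B(a_j,1)$. In the chart at $a_j$ write $\om=dd^c\rho_j$, and define on $U_j$
$$
	T_j(z)=\inf_{0<t<\de}\Big[\max_{|h|\le t}(u+\rho_j)(z+h)+b\log(\de/t)\Big]-\rho_j(z).
$$
For $t=\de e^{{\rm Re}\,\zeta}$ the expression in brackets equals
$$
	\max_{|\xi|\le1}\,(u+\rho_j)(z+\de e^\zeta\xi)-b\,{\rm Re}\,\zeta .
$$
This is a supremum of psh functions of $(z,\zeta)\in U_j\times\{{\rm Re}\,\zeta<0\}$. It is upper semicontinuous because $\xi$ runs over a compact set, so it is psh. By (F5), $T_j$ is $\om$-psh.

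Next we compare $T_j$ with $T$. Replacing $\rho_j(z+h)$ by $\rho_j(z)$ changes $T_j$ by at most $C\de\le Cb$. By \eqref{eq:balls}, a ball of radius $t$ of either kind, Euclidean or geodesic, contains the concentric ball of radius $t/A$ of the other kind. Finally, replacing $t$ by $t/A$ adds exactly $b\log A$ to $b\log(\de/t)$. Therefore
\begin{equation}\label{eq:close}
	|T_j-T|\le C_1b\quad\text{on } U_j,\qquad C_1=C+\log A,
\end{equation}
and $C_1$ is independent of $u$.

Choose smooth functions $0\le\chi_j\le1$ with compact support in $U_j$ and equal to $1$ on $B(a_j,1/2)$. Set
$$
	w(x)=\max_{j\,:\,x\in U_j}\big[T_j(x)+3C_1b\,\chi_j(x)\big].
$$
At each point some $\chi_j$ equals $1$, so \eqref{eq:close} gives $T+2C_1b\le w\le T+4C_1b$. Near $\partial U_j$ the $j$-th term is at most $T+C_1b$, and it can be omitted from the maximum. Thus $w$ is locally the maximum of a fixed finite set of the functions $T_j+3C_1b\chi_j$. Each of them is $(1+Cb)\om$-psh, hence so is $w$.
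\end{proof}

We can now pass from $K$ to $X$, for any modulus of continuity. The H\"older case of the next statement is proved in \cite[Section~3.3]{Ng24} by Demailly's theorem; for $K=X$ see \cite{LPT}. The last step of our proof, the lower bound for $t$, is the argument of \cite{BD12,DDGHKZ} that is also used in \cite{Ng24}.

\begin{prop}\label{prop:global}
Let $\phi$ be continuous, $V=V_{K,\phi}$ and
$$
	\eta(\de)=\de+\sup\big\{(V(x)-\phi(a))^+ : a\in K,\ \dist(x,a)\le\de\big\}.
$$
Suppose that $\eta(\de)\to0$ as $\de\to0$. Then there is $N>0$ such that, for $0<\de\le1$,
$$
	|V(x)-V(y)|\le N\eta(\de)\quad\text{whenever }\dist(x,y)\le e^{-N}\de.
$$
In particular $V$ is continuous, and it is $\mu$-H\"older continuous if $\eta(\de)=O(\de^\mu)$.
\end{prop}

\begin{proof}
After adding a constant we have $\min_X\phi=0$, so $0\le V\le\osc_X\phi+\sup_XV_K$. The function $V^*$ is $\om$-psh, and $V^*\le\phi$ on $K$ because $\eta(\de)\to0$. Hence $V=V^*$ is $\om$-psh.

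Apply Lemma~\ref{lem:kis} with $u=V$ and $b=\eta(\de)$. Letting $t\to\de$ in the definition of $T$ shows that $T\le\phi+b$ on $K$. As $\phi\ge0$, the function $(w-(C_0+1)b)/(1+C_0b)$ is then a competitor for $V$. Consequently, on all of $X$,
$$
	T\le w\le(1+C_0b)V+(C_0+1)b<V+Nb,\qquad N=C_0\sup_XV+C_0+2.
$$
So for each $x\in X$ there is $t\in(0,\de)$ with
$$
	\big[S_tV(x)-V(x)\big]+b\log(\de/t)<Nb.
$$
Both terms on the left are nonnegative. Hence $t>e^{-N}\de$ and $S_tV(x)-V(x)<Nb$. It follows that $V(y)-V(x)<Nb$ if $\dist(x,y)\le e^{-N}\de$, and we may exchange $x$ and $y$.
\end{proof}

\subsection{Characterizing continuity}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
(a) Let $E=K\cap B(a,r)$. One implication follows from $0\le V_K\le V_E$. If $V_K$ is continuous at $a$, then $g_a(x)\to0$ as $x\to a$. So Proposition~\ref{prop:local}-(a) applies with some $s>0$, and gives a constant $C_{a,r}$ such that
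\begin{equation}\label{eq:pointwise}
	\max\{V_E,L_E\}\le C_{a,r}\,g_a\quad\text{on } B(a,1).
\end{equation}
Thus $V_E$ and $L_E$ are both continuous at $a$.

(b) Let $\veps>0$. Since $\phi$ is uniformly continuous, the hypothesis of Proposition~\ref{prop:local}-(c) holds with one $\la$ for all $a\in K$. Since $V_K$ is uniformly continuous, $g_a(x)\to0$ as $\dist(x,a)\to0$, uniformly in $a\in K$. Therefore $\limsup_{\de\to0}\eta(\de)\le\veps$. As $\veps$ is arbitrary, Proposition~\ref{prop:global} applies.

(c) If $V_K$ is continuous, then $K$ is locally $L$-regular by \eqref{eq:pointwise}. Conversely, let $K$ be locally $L$-regular. Proposition~\ref{prop:local}-(b) gives $V_K^*(a)\le Ar^2$ for all $a\in K$ and $0<r\le1/2$. Hence for every $\veps>0$ the open set $\{V_K^*<\veps\}$ contains the compact set $K$. So $\eta(\de)\to0$ for the weight $\phi=0$, and $V_K$ is continuous by Proposition~\ref{prop:global}.
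\end{proof}

\section{H\"older continuous extremal functions}\label{sec:h}

If $V_K$ is $\mu$-H\"older continuous on $X$, then there is a constant $G\ge1$ such that
\begin{equation}\label{eq:g}
	g_a\le G|z|^\mu\quad\text{on } B(a,1),\qquad a\in K.
\end{equation}

\subsection{Density in capacity}
We first show that such a set $K$ satisfies much more than $(3^o)$. The last step below is the easy half of the Alexander-Taylor comparison of capacities, in the form given in \cite{GZ05}. It is our only use of the Monge-Amp\`ere operator.

\begin{lem}\label{lem:density}
Suppose that $V_K$ is $\mu$-H\"older continuous. Let $a\in K$, $0<r\le1$ and $E=K\cap B(a,r)$. Then
\begin{equation}\label{eq:L}
	L_E(z)\le C\log(2/r)\,\min\{1,|z|^\mu/r^2\},\qquad |z|\le1,
\end{equation}
and
\begin{equation}\label{eq:cap}
	\capa(E)\ge C^{-1}\big(\log(2/r)\big)^{-n}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:g}, Proposition~\ref{prop:local}-(a) applies with $s=(r^2/(2G))^{1/\mu}$, for which $\log(2/s)\le C\log(2/r)$. This gives \eqref{eq:L}, and also
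$$
	M:=\max\{1,\sup\nolimits_XV_E\}\le C\log(2/r).
$$
The function $v=V_E^*/M-1$ takes values in $[-1,0]$, and
$$
	\om+dd^cv=(1-M^{-1})\,\om+M^{-1}(\om+dd^cV_E^*).
$$
Hence $\capa(E)\ge M^{-n}\int_E(\om+dd^cV_E^*)^n=M^{-n}\int_X\om^n$ by (F4).
\end{proof}

\subsection{Characterizing H\"older continuity}

\begin{proof}[Proof of Theorem~\ref{thm:h}-(a)]
One implication follows from $0\le V_K\le V_{K\cap B(a,r)}$. If $V_K=O(|z|^\mu)$ near $a$, then $g_a=O(|z|^\mu)$, and \eqref{eq:pointwise} gives $V_{K\cap B(a,r)}=O(|z|^\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}-(b)]
Choose $H\ge\la_0$ such that $\phi\le\phi(a)+H|z|^\al$ on $B(a,1)$ for all $a\in K$. Let $0<r\le1$. Considering the cases $|z|\le r$ and $|z|>r$, we see that
$$
	|z|^\al\le r^\al+r^{\al-2}|z|^2.
$$
So Proposition~\ref{prop:local}-(c) applies with $\veps=Hr^\al$ and $\la=Hr^{\al-2}$. Together with \eqref{eq:g} it gives
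$$
	V_{K,\phi}(z)-\phi(a)\le Hr^\al+GHr^{\al-2}|z|^\mu,\qquad |z|\le1.
$$
For $z\ne0$ take $r=|z|^{\mu/2}$. Then $V_{K,\phi}(z)-\phi(a)\le(1+G)H|z|^{\al\mu/2}$, which is also true at $z=0$. Thus $\eta(\de)=O(\de^{\al\mu/2})$ by \eqref{eq:balls}, and Proposition~\ref{prop:global} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}-(c)]
By \eqref{eq:cap}, (i) and (ii) are equivalent.

Assume that $V_K$ is $\mu$-H\"older continuous, and choose $0<\gamma\le1$ with $2\gamma<q$. Since $\min\{1,y\}\le y^\gamma$ for $y\ge0$, \eqref{eq:L} gives
$$
	L_{K\cap B(a,r)}(z)\le C\log(2/r)\,\frac{|z|^{\gamma\mu}}{r^{2\gamma}}\le C\,\frac{|z|^{\gamma\mu}}{r^q},\qquad |z|\le1.
$$
This is (iii). For $q>2$ we can take $\gamma=1$, so that the exponent $\mu$ is preserved.

Conversely, assume that $K$ has local $\mu$-HCP of order $q$. By Proposition~\ref{prop:local}-(b),
$$
	V_K(z)\le Ar^2+C|z|^\mu/r^q,\qquad a\in K,\quad 0<r\le1/2,\quad |z|\le1.
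$$
For $z\ne0$ take $r=\frac12|z|^{\mu/(q+2)}$. This gives $V_K\le C|z|^{2\mu/(q+2)}$ on $B(a,1)$ for all $a\in K$. By Proposition~\ref{prop:global} with $\phi=0$, the function $V_K$ is H\"older continuous on $X$ with exponent $2\mu/(q+2)$, which is the exponent found in \cite{Ah26b}. Hence (iii) implies (i).
\end{proof}

\end{document}
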